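# Nearly Optimal Coresets for Sketched MinDist

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MinDist sketch of a geometric object lists its distances to a set $Q\subset[0,L]^d$ of landmarks. We ask how many weighted landmarks must be kept so that every sketch distance of at least $\rho$ is preserved within a factor $1\pm\varepsilon$. Put $\lambda=L/\rho$. For all pairs of planar trajectories with $k$ segments, Phillips and Tang showed that $\tilde O(\lambda k^3/\varepsilon^2)$ landmarks suffice. We prove that the optimal number is

$$\min\Big\{\lambda^{16/15}(k/\varepsilon)^{4/5},\ \ \lambda\sqrt k/\varepsilon,\ \ (\lambda/\varepsilon)^2\Big\}$$

up to a factor $O(\sqrt{\log(\lambda/\varepsilon)})$, and that this factor is sometimes necessary. The result extends to unions of $k$ simplices in every fixed dimension. For arbitrary compact objects we determine the optimal size up to a constant factor, both for one pair and for all pairs.

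## 1 Introduction

A finite multiset $Q\subset[0,L]^d$ of *landmarks* turns an object $S$ into the vector of values

$$v_S(q)=\min_{x\in S}\|x-q\|,\qquad q\in Q.$$

Let $\mu$ be the uniform probability measure on $Q$, and write $\mu(f)=\sum_q\mu(q)f(q)$. Phillips and Tang [14] compare two objects through the distance

$$\mathtt d_Q(S,T)=\mu\big((v_S-v_T)^2\big)^{1/2}.$$

A weighted subset of $Q$ is a nonnegative measure $\nu$ on $Q$, and its *size* is the size of its support. It defines a distance $\mathtt d_\nu$ in the same way. It has *accuracy* $\varepsilon$ on a pair $S,T$ if

$$(1-\varepsilon)\,\mathtt d_Q(S,T)\le \mathtt d_\nu(S,T)\le(1+\varepsilon)\,\mathtt d_Q(S,T).\tag{1.1}$$

A random $\nu$ is a *$(\rho,\varepsilon,\delta)$-approximation* over a class $\mathcal J$ if each pair in $\mathcal J$ with $\mathtt d_Q\ge\rho$ satisfies (1.1) with probability at least $1-\delta$. We call $\nu$ a *strong coreset* if (1.1) holds for all such pairs at once. Let $N(\mathcal J)$ be the least $N$ such that every $Q$ has a strong coreset of size at most $N$.

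We study three classes of objects in $[0,L]^d$:

- $\mathcal S$, all nonempty compact sets;
- $\mathcal P_k$, the unions of at most $k$ simplices of any dimensions;
- $\mathcal T_k\subset\mathcal P_k$, the polygonal curves (*trajectories*) with at most $k$ segments. As in [14, Section 4], a curve may cross or retrace itself.

Throughout, $d\ge2$ is fixed and $\lambda=L/\rho$. The constants $c,C$ and those in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $d$. The theorems assume that $\varepsilon,\delta,1/\lambda,1/k$ are below a small constant. Their upper bounds need only $\varepsilon,\delta\le1/2$ and $k,\lambda\ge1$.

### 1.1 Our Results

For arbitrary objects, [14, Theorems 3.1 and 3.2] gives a $(\rho,\varepsilon,\delta)$-approximation of size $\mathfrak S_Q/(\delta\varepsilon^2)$. Here $\mathfrak S_Q$ is $\lambda^{2d/(d+2)}$ times a logarithmic factor that depends on $Q$. We show in Theorem 2.1 that the optimal size is

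$$\Theta\Big(\min\Big\{\big(\lambda^2\varepsilon^{-2}\log\tfrac1\delta\big)^{\frac d{d+2}},\ (\lambda/\varepsilon)^d\Big\}\Big).\tag{1.2}$$

For trajectories, [14, Theorem 4.1] gives strong coresets of size $O(\mathfrak S_Qk^3\varepsilon^{-2}\log\mathfrak S_Q)$. Define

$$\Phi(k,K)=\min\Big\{\Big(\frac{kK\lambda^{8/3}}{\varepsilon^2}\Big)^{\frac d{d+3}},\ \Big(\frac{K\lambda^2}{\varepsilon^2}\Big)^{\frac d{d+2}},\ \Big(\frac\lambda\varepsilon\Big)^d\Big\}.$$

Our main result (Theorems 3.1 and 4.1) is

$$\Phi(k,k)\ \lesssim\ N(\mathcal P_k)\ \lesssim\ \Phi\big(k,\,k\log(\lambda/\varepsilon)\big).$$

In the plane the same two bounds hold for $N(\mathcal T_k)$. No relation among $k$, $\lambda$ and $\varepsilon$ is assumed. We also give a range of parameters in which the upper bound, including its logarithm, is the exact order.

For trajectories in dimension $d\ge3$ the upper bound always applies. We match it up to the logarithm when $\varepsilon\ge\lambda^{-1/(d+1)}k^{-3/(2d-2)}$.

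### 1.2 Related Techniques, and Main Obstacles

**Sensitivity sampling.** The bounds in [14] use the framework of Langberg and Schulman [9], and the factor $k^3$ comes from a shattering dimension. Nearly linear dimension bounds have since been proved for related range spaces of curves [3, 5]. Even a linear bound would give only $\tilde O(\lambda k/\varepsilon^2)$ in the plane through that framework. We know of no later improvement for the MinDist problem itself.

**Stratified sampling.** Sampling separately in each cell of a grid goes back to Haber [7]. Kunsch and Rudolf [8] proved that it has optimal confidence for integrating Hölder functions over a cube with additive error. We need relative error under an arbitrary measure, with cells that may be much wider than $\rho$. Our lower bound for one pair uses Bakhvalov's averaging method [1].

**Zonoids and discrepancy.** The rate $\varepsilon^{-2d/(d+3)}$ is known from the approximation of zonoids [2, 12, 15] and from subspace sketches [10]. From Matoušek [12] and Siegel [15] we take the plan of thinning a measure repeatedly by partial coloring. Their functions have a single flat crease. Ours have many curved creases, and the error must scale with the norm of the function. We control the creases with Minty's parametrization of monotone maps [13], in the spirit of Dudley [6]. Applying it at two scales produces the factor $\lambda^{8/3}$.

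Our lower bound for all pairs averages finite differences of thin slabs, as in the discrepancy bounds of Chazelle, Matoušek and Sharir [4]. A mean-square estimate does not suffice here, since the errors of $k$ slabs must add up. We obtain an estimate on the mean absolute error by giving the landmarks random multiplicities.

## 2 Coresets for Two Arbitrary Objects

For a pair $S,T$ write $g=v_S-v_T$. This function is 2-Lipschitz. The inequality $|\nu(g^2)-\mu(g^2)|\le\varepsilon\mu(g^2)$ implies (1.1), and (1.1) implies that inequality with $3\varepsilon$ in place of $\varepsilon$.

In upper bounds we scale to $L=1$. In lower bound constructions we take any $\varepsilon,\rho\le1\le k$, and allow a domain of side $O(1)$, objects with $O(k)$ pieces, and accuracy $c\varepsilon$. The theorems follow by using $(k/C,\,C\varepsilon,\,C/\lambda)$ for $(k,\varepsilon,\rho)$ and rescaling. This changes the bounds only by constant factors.

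### 2.1 Lower Bound on the Size

**Lemma 2.1.** *Let $1\le\tau\le(\varepsilon\rho)^{-d}$ be an integer and let $r^{d+2}=\varepsilon^2\rho^2/\tau$. There are a set $Q$ of $n\asymp r^{-d}$ points and a random pair $S,T$ with $\mathtt d_Q(S,T)\ge\rho$ such that every $\nu$ of size at most $n/4$ fails to have accuracy $c\varepsilon$ with probability at least $\frac12(3/32)^\tau$.*

*Proof.* Put $h=\min\{r/\varepsilon,\rho^{2/(d+2)}\}$, so that $\max\{r,\rho\}\le h\le1$. Take $\lceil h^{-d}\rceil$ centers $z$, pairwise at least $10h$ apart, in a cube of side $O(1)$. Let $Q$ be the union of the clusters $z+(r\mathbb Z^d\cap B(0,h))$.

Choose $\lceil\rho^2/h^{d+2}\rceil$ clusters uniformly at random and call them active. They contain $M\asymp\rho^2/(h^2r^d)\ge\tau$ landmarks. Both $S$ and $T$ contain all inactive landmarks. In addition, $S$ contains $z+4he_1$ for each active center $z$, and $T$ contains $q+\chi_qre_1/2$ for each active landmark $q$. The $\chi_q\in\{0,1\}$ are independent fair bits.

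The function $g$ vanishes on inactive landmarks. On active ones, $v_S(q)\in[3h,5h]$ and $v_T(q)=\chi_qr/2$. Hence $\rho^2\le\mu(g^2)\lesssim\rho^2$, and flipping $\chi_q$ changes $g(q)^2$ by at least $2hr$.

By Markov's inequality, with probability at least $1/2$ the support of $\nu$ misses $M'\ge M/2$ active landmarks. Condition on such an active set and on the bits of the landmarks in the support. Then $(\mu-\nu)(g^2)$ is a constant plus a sum of $M'$ independent random signs with coefficients at least $hr/n$. By symmetry, assume the constant is nonnegative.

Split the signs into $\min\{\tau,M'\}\asymp\tau$ nearly equal groups. By the Paley–Zygmund inequality, each group sum is at least half its standard deviation with probability at least $3/32$. If this happens in every group, the error is $\gtrsim hr\sqrt{M\tau}/n\asymp\varepsilon\rho^2$. ∎

### 2.2 Upper Bound on the Size

For $r\le1$, partition the cube into $O(r^{-d})$ grid cells of diameter at most $r$. From each nonempty cell $R$ draw $\lceil r^{-d}\mu(R)\rceil$ independent points according to $\mu$, and share the weight $\mu(R)$ equally among them. This *stratified sample* $\nu$ is a probability measure of size $O(r^{-d})$, and each draw has weight at most $r^d$.

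**Lemma 2.2.** *Every 2-Lipschitz $g$ satisfies $|\nu(g^2)^{1/2}-\mu(g^2)^{1/2}|\le2r$. Moreover, let $\tau\ge1$ and $\theta^2=\tau r^{d+2}$. For each such $g$, with probability at least $1-4e^{-\tau}$,*

$$|\nu(g^2)-\mu(g^2)|\lesssim\theta\,\mu(g^2)^{1/2}+\theta^2.$$

*Proof.* The measures $\mu$ and $\nu$ can be coupled so that no mass leaves its cell. The triangle inequality in $L_2$ gives the first claim.

Let draw $i$ have position $x_i$ and weight $w_i$, and let $a_i$ be the infimum of $|g|$ on its cell. The estimate $\nu(g^2)$ is unbiased, and $\sum w_ia_i^2\le\mu(g^2)$.

If $a_i\ge r$, then $g(x_i)^2$ lies in an interval of length $8ra_i$. Since $\sum(8rw_ia_i)^2\le64r^{d+2}\mu(g^2)$, Hoeffding's inequality bounds the total deviation of these draws by $O(\theta\mu(g^2)^{1/2})$, except with probability $2e^{-\tau}$.

If $a_i<r$, then $0\le w_ig(x_i)^2\le9r^{d+2}$. These draws therefore have total variance at most $9r^{d+2}\mu(g^2)$. Bernstein's inequality bounds their deviation by $O(\theta\mu(g^2)^{1/2}+\theta^2)$, except with probability $2e^{-\tau}$. ∎

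**Theorem 2.1.** *In the worst case over $Q$, the optimal size of a $(\rho,\varepsilon,\delta)$-approximation over $\mathcal S$ is (1.2). Also $N(\mathcal S)\asymp(\lambda/\varepsilon)^d$. Stratified sampling attains both bounds.*

*Proof.* For the upper bounds, use Lemma 2.2 either with $r=\varepsilon\rho/2$, or with $\tau=\ln(4/\delta)$ and $\theta=c\varepsilon\rho$.

For the lower bound, use Lemma 2.1 with the largest admissible $\tau$ such that $\frac12(3/32)^\tau>\delta$. Averaging over the randomness of $\nu$ gives a fixed pair on which it fails with probability greater than $\delta$. For strong coresets take $\tau=\lfloor(\varepsilon\rho)^{-d}\rfloor$. ∎

**Remark.** The same cells remove the logarithm from the total sensitivity bound of [14]. Let $\sigma(q)=\sup g(q)^2/\mu(g^2)$, over pairs with $\mathtt d_Q\ge\rho$. For $q$ in a cell $R$ we have $g(q)^2\le2\mu(g^2)/\mu(R)+8r^2$. Thus $\mu(\sigma)\lesssim r^{-d}+r^2/\rho^2$, which is $O(\lambda^{2d/(d+2)})$ for $r=\rho^{2/(d+2)}$. This is tight in every dimension: take a grid $Q$ of spacing $C\rho^{2/(d+2)}$ and the pairs $Q,\ Q\setminus\{q\}$.

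## 3 Strong Coresets for Trajectories and Other Piecewise-Linear Objects

Put $K=k\log(\lambda/\varepsilon)$. Round the vertices of all simplices to a grid, moving each by at most $\varepsilon\rho/100$. The rounded pairs give a family $\mathcal G$ of functions $g$ with $\log|\mathcal G|\lesssim K$. Rounding changes $g$ by at most $\varepsilon\rho/50$ everywhere. So a probability measure $\nu$ is a strong coreset for $\mathcal P_k$ as soon as

$$|\nu(g^2)-\mu(g^2)|\le\tfrac{\varepsilon}{10}\big(\mu(g^2)+\rho^2\big)\qquad\text{for all }g\in\mathcal G.\tag{3.1}$$

A union bound in Lemma 2.2 will give the second term of $\Phi$. For the first term, we show that all the functions $g^2$ lie close to one subspace of small dimension.

In the next four lemmas, $\mu$ is any probability measure with finite support $Q\subset[0,1]^d$. A map $\xi:Q\to\mathbb R^d$ is *monotone* if $\langle\xi(q)-\xi(x),q-x\rangle\ge0$ for all $q,x\in Q$.

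**Lemma 3.1.** *For each $g\in\mathcal G$ there are a monotone map $\xi_g$ with $\|\xi_g\|\le4k$ and affine functions $\ell_{g,x}$ such that, for all $q,x\in Q$,*

$$|g(q)-\ell_{g,x}(q)|\le\min\big\{4\|q-x\|,\ \langle\xi_g(q)-\xi_g(x),q-x\rangle\big\}.$$

*Proof.* The distance $u_i$ to a simplex is convex and 1-Lipschitz, and

$$\min_iu_i=\sum_iu_i-\max_i\sum_{l\ne i}u_l.$$

Hence $g=F_1-F_2$, where $F_1,F_2$ are convex and $2k$-Lipschitz on $\mathbb R^d$. Approach $x$ through points where both are differentiable, and pass to a subsequence along which both gradients converge. This gives subgradients $\zeta_1(x),\zeta_2(x)$ with $\|\zeta_1(x)-\zeta_2(x)\|\le2$.

Set $\xi_g=\zeta_1+\zeta_2$ and $\ell_{g,x}(q)=g(x)+\langle\zeta_1(x)-\zeta_2(x),q-x\rangle$. The first bound holds because $g$ and $\ell_{g,x}$ are 2-Lipschitz and agree at $x$. The second bound and monotonicity follow from

$$0\le F_i(q)-F_i(x)-\langle\zeta_i(x),q-x\rangle\le\langle\zeta_i(q)-\zeta_i(x),q-x\rangle.\qquad∎$$

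**Lemma 3.2.** *Let $\xi$ be monotone on $R\subset Q$, with $\operatorname{diam}R\le a$ and $\operatorname{diam}\xi(R)\le b$, where $a,b>0$. For $0<s\le1$, the set $R$ splits into $O(s^{-d})$ parts $R'$ with $\operatorname{diam}R'\le sa$ and $\operatorname{diam}\xi(R')\le sb$.*

*Proof.* The image of $R$ under $M(q)=q/a+\xi(q)/b$ has diameter at most 2. Split it into $O(s^{-d})$ sets of diameter at most $s$ and take preimages. By monotonicity,

$$\|M(q)-M(x)\|^2\ge\|q-x\|^2/a^2+\|\xi(q)-\xi(x)\|^2/b^2.\qquad∎$$

Write $\Delta_g=\mu(g^2)+\rho^2$ and $f_g=g^2/\Delta_g$.

**Lemma 3.3.** *For $0<r\le\rho^{2/3}$ there is a subspace $V\subset L_2(\mu)$ of dimension $O(r^{-d})$, containing the constants, such that*

$$\operatorname{dist}_{L_2(\mu)}(f_g,V)^2\lesssim kr^3\rho^{-8/3}\qquad\text{for all }g\in\mathcal G.$$

*Proof.* We first prove the bound on average, for an arbitrary distribution of $g$ on $\mathcal G$. Put $h=\rho^{2/3}$.

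The map $\mathbb E[\Delta_g^{-2}\xi_g]$ is monotone and bounded by $4k\rho^{-4}$. By Lemma 3.2, $Q$ splits into $O(h^{-d})$ parts $R$ of diameter $O(h)$, on each of which this map varies by $O(kh\rho^{-4})$.

For each part let $m_{g,R}=\min_R|g|$, and define a second monotone map

$$\xi_R=\mathbb E\big[\Delta_g^{-2}(m_{g,R}^2+h^2)\,\xi_g\big].$$

On $R$ it varies by at most

$$b_R=Ck\big(\mathbb E[\Delta_g^{-2}m_{g,R}^2]+h^3\rho^{-4}\big).$$

We have $\sum_R\mu(R)m_{g,R}^2\le\Delta_g$, $\Delta_g\ge\rho^2$ and $h^3=\rho^2$. Therefore

$$\sum_R\mu(R)\,b_R\lesssim k\rho^{-2}.\tag{3.2}$$

Apply Lemma 3.2 to each $R$ and $\xi_R$, with $s=r/h$. This gives $O(r^{-d})$ parts $R'$ in total. Each has diameter $O(r)$, and $\xi_R$ varies on it by at most $b_Rr/h$.

Fix a point $x\in R'$. For $q\in R'$ we have $|g(q)+\ell_{g,x}(q)|\lesssim m_{g,R}+h$. Multiplying the two bounds in Lemma 3.1 gives

$$\big(g(q)^2-\ell_{g,x}(q)^2\big)^2\lesssim(m_{g,R}^2+h^2)\,r\,\langle\xi_g(q)-\xi_g(x),q-x\rangle.$$

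Consequently

$$\mathbb E\big(f_g(q)-\ell_{g,x}(q)^2/\Delta_g\big)^2\lesssim r\,\langle\xi_R(q)-\xi_R(x),q-x\rangle\lesssim r^3b_R/h.$$

Let $P$ be the orthogonal projection onto the functions that are polynomials of degree at most two on each $R'$. It has rank $O(r^{-d})$. Summing over $q$ and using (3.2),

$$\mathbb E\langle f_g,(I-P)f_g\rangle\lesssim kr^3\rho^{-8/3}.$$

Both $\mathcal G$ and the set of partitions of $Q$ are finite. By the minimax theorem, some convex combination $\bar P$ of such projections satisfies $\langle f_g,(I-\bar P)f_g\rangle\lesssim kr^3\rho^{-8/3}$ for every $g\in\mathcal G$.

Let $V$ be spanned by the eigenvectors of $\bar P$ with eigenvalue at least $1/2$. It contains the constants, and $\dim V\le2\operatorname{tr}\bar P=O(r^{-d})$. Its projection satisfies $I-P_V\preceq2(I-\bar P)$, which proves the lemma. ∎

We use the partial coloring theorem of Lovett and Meka [11, Theorem 4], letting its tolerance tend to zero by compactness. Let $y_l\in\mathbb R^m$ and $c_l\ge0$ satisfy $\sum_le^{-c_l^2/16}\le m/16$. Then some $\chi\in[-1,1]^m$ has at least $m/2$ coordinates equal to $\pm1$ and satisfies $|\langle\chi,y_l\rangle|\le c_l\|y_l\|$ for all $l$.

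**Lemma 3.4.** *Suppose $\mu$ has size $n\ge C\rho^{-2d/3}$. There is a probability measure $\mu'$ on $Q$ of size at most $11n/12$ such that, for all $g\in\mathcal G$,*

$$|\mu'(g^2)-\mu(g^2)|\le\eta_n\big(\mu(g^2)+\rho^2\big),\qquad \eta_n= C\big(kK\rho^{-8/3}n^{-1-3/d}\big)^{1/2}.$$

*Proof.* Let $J$ consist of the $\lfloor n/2\rfloor$ lightest points. Each has weight at most $2/n$. Take $V$ from Lemma 3.3, with $r\asymp n^{-1/d}$ chosen so that $\dim V\le|J|/32$.

Apply partial coloring to vectors $(\mu(q)\varphi(q))_{q\in J}$. For $\varphi$ in a basis of $V$ use threshold 0. For $\varphi=f_g-P_Vf_g$ use threshold $4\sqrt{\ln(32|\mathcal G|)}\lesssim\sqrt K$. The latter vectors have squared norm $\lesssim kr^3\rho^{-8/3}/n$.

After negating $\chi$ if necessary, at least $|J|/4\ge n/12$ of its coordinates equal $-1$. Extend $\chi$ by zero and put $\mu'(q)=(1+\chi_q)\mu(q)$. Then $\mu'$ agrees with $\mu$ on $V$, so it has mass one, and $|\mu'(f_g)-\mu(f_g)|\le\eta_n$. ∎

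**Theorem 3.1.** *We have $N(\mathcal T_k)\le N(\mathcal P_k)\lesssim\Phi(k,K)$, where $K=k\log(\lambda/\varepsilon)$. Moreover, a stratified sample of size*

$$O\Big(\big(\lambda^2\varepsilon^{-2}(K+\log\tfrac1\delta)\big)^{\frac d{d+2}}\Big)$$

*is a strong coreset for $\mathcal P_k$ with probability at least $1-\delta$.*

*Proof.* Lemma 2.2, with $\tau=\ln(4|\mathcal G|/\delta)$ and $\theta=c\varepsilon\rho$, gives (3.1). This proves the last claim and the second term of $\Phi$. The third term comes from Theorem 2.1.

Write the first two terms as $r_1^{-d}$ and $r_2^{-d}$. It remains to treat the case $r_1\ge r_2$. Since $r_1^{d+3}=r_2^{d+2}\rho^{2/3}/k$, in this case $r_1\le\rho^{2/3}$.

Apply Lemma 3.4 to the current measure for as long as its size exceeds $C'r_1^{-d}$, where $C'$ is large. Each step multiplies $\mu(g^2)+\rho^2$ by a factor within $1\pm\eta_n$. The sizes decrease geometrically, so $\sum\eta_n\lesssim\varepsilon/\sqrt{C'}$. The final measure therefore satisfies (3.1). ∎

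## 4 Lower Bounds for Strong Coresets

We build objects from parallel $j$-dimensional cubes, called *plates*. We take $j=d-1$ for $\mathcal P_k$ and $j=1$ for $\mathcal T_k$; these coincide in the plane. A plate is a union of $O(1)$ simplices. Let $p=d-j$ be the dimension of the cross-section.

The basic gadget, in $\mathbb R^p$ or $\mathbb R^d$, is the *cross* $\mathsf X(z,\beta)=\{z\pm\beta e_i\}_i$. The identity $\operatorname{dist}(x,\mathsf X(0,\beta))^2=\|x\|^2-2\beta\|x\|_\infty+\beta^2$ and the triangle inequality give two observations.

- **(O1)** If $\|x-z\|_\infty\ge\beta$, then $x$ is at least as close to $\mathsf X(z,\beta)$ as to any point of $B(z,\beta/(2\sqrt d))$.
- **(O2)** Adding $z$ to $\mathsf X(z,\beta)\subset\mathbb R^p$ lowers the distance from $x$ by $\beta\psi((x-z)/\beta)$, where $\psi(x)=(\operatorname{dist}(x,\mathsf X(0,1))-\|x\|)_+$. This function vanishes outside $(-\frac12,\frac12)^p$ and satisfies $1-2\|x\|\le\psi(x)\le1$.

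### 4.1 The Landmarks

Fix $D=100d^2$ and lengths $0<r\le a\le\ell\le1$ and $r\le h\le\ell$. Put $t=(\ell/a)^j$. The landmarks are arranged in three levels.

- There is one *block* for each center $o\in D^5\ell\,\mathbb Z^d\cap B(0,D^5)$.
- Block $o$ has one *cluster* for each center $z\in o+(D^2a\,\mathbb Z^d\cap B(0,D^2\ell))$.
- Cluster $z$ is the set $G_z=z+(r\mathbb Z^d\cap B(0,a))$.

There are $\asymp\ell^{-d}$ blocks and $\asymp a^{-d}$ clusters. The union $G$ of the clusters is $r$-separated and has $n\asymp r^{-d}$ points.

Given a rotation $U$, use the coordinates $U(q-o)=(\bar q,\hat q)\in\mathbb R^p\times\mathbb R^j$ in block $o$. A volume bound gives a constant $C_0$ with the following property.

- **(O3)** For any $x\in\mathbb R^p$, at most $C_0t$ clusters of a block satisfy $\|\bar z-x\|\le Da$.

Let $Y=4dr\,\mathbb Z^p\cap[0,4dh]^p$, so $|Y|\ge(h/r)^p$. For $y\in Y$ put

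$$\psi_y(x)=\psi(x)\,\psi\big((rx+y)/(Dh)\big).$$

By (O2), $\psi/2\le\psi_y\le\psi$. Given $U$ and a shift $s\in\mathbb R^p$, define $u_{y,z}\in\mathbb R^G$ by

$$u_{y,z}(q)=\psi_y\big((\bar q-s-y)/r\big)\quad\text{for }q\in G_z,$$

and by zero elsewhere. All these vectors vanish unless $\|s\|\le3D^2\ell$. Averaging uniformly over $y$, over all clusters $z$, and over $U$, define the seminorm

$$\|x\|_*=a^{-p}\,\mathbb E_{y,z,U}\int_{\mathbb R^p}|\langle x,u_{y,z}\rangle|\,ds.$$

The following lemma is proved in Appendix A.

**Lemma 4.1.** *There is $w\in\{1,3\}^G$ such that $\|w-x\|_*\gtrsim(a/r)^{j/2}$ for every nonnegative $x\in\mathbb R^G$ with $\|x\|_1\le96n$ and at most $cn$ nonzero entries.*

Let $Q$ contain $w_q$ copies of each $q\in G$, and enough copies of $q_0=D^7e_1$ to make $|Q|=6n$. Then $\mu(q_0)\ge1/2$.

### 4.2 The Objects

**Lemma 4.2.** *Let $1\le b\le\ell^{-d}$ and $1\le m\le(h/r)^p$, and suppose $bh^{p+2}\ell^j\le\rho^2\le1$. Assume that one of the following holds:*

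- *(i) $bmt\le k$;*
- *(ii) $b=1$, $h\le a$, $\max\{m,t\}\le k$, and $2^{C_0t}m\le(h/r)^p$.*

*Let $\nu$ be a strong coreset of $Q$ of size at most $cn$ and accuracy $\varepsilon'<1$, for $\mathcal P_{Ck}$ if $j=d-1$, or for $\mathcal T_{Ck}$ if $j=1$. Then*

$$\varepsilon'^2\rho^4\gtrsim b^2m^2t\,h^2\ell^j\,r^{d+p+2}.\tag{4.1}$$

*Proof.* Fix $U$, and fix $s$ with $\|s\|\le3D^2\ell$. Call $(y,z)$ *relevant* if $u_{y,z}\ne0$. A relevant pair has $\|\bar z-s-y\|\le da$. In case (ii) it also has $\|\bar z-s\|\le Da$.

**Four objects.** Within a block, the *long plate* over $x\in\mathbb R^p$ is $\{x\}\times[-D^3\ell,D^3\ell]^j$. The *short plate* over $x$ at cluster $z$ is its subset $\{x\}\times(\hat z+[-4dDa,4dDa]^j)$. The distance from $q$ to a long plate is $\|\bar q-x\|$ for every landmark of the block. The same holds for a short plate when $q\in G_z$.

Choose at most $\lceil b\rceil$ *active* blocks and a set $Y'\subset Y$ with $|Y'|\le\lceil m\rceil$. Let $W$ consist of the point $q_0-2\rho e_1$ and, for each active block, the cross $\mathsf X(o,D^4\ell)\subset\mathbb R^d$ and the long plates over $\mathsf X(s,Dh)$.

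Let $S$ be $W$ together with the segment from $q_0-2\rho e_1$ to $q_0$. Let $T$ be $W$ together with the long plates over $\mathsf X(s+y,r)$, for all $y\in Y'$, in each active block. We enlarge these objects to $S'$ and $T'$ according to a set $E$ of pairs.

- In case (i), $E$ is any set of relevant pairs with $y\in Y'$ and $z$ in an active block. Add to $S$ the long plate over $s$ in each active block. Add to $T$ the short plate over $s+y$ at $z$, for each $(y,z)\in E$.
- In case (ii), $E=Y'\times Z$, where $Z$ is any set of clusters of the active block that occur in relevant pairs. Add to $S$ the short plate over $s$ at each $z\in Z$. Add to $T$ the long plate over $s+y$ for each $y\in Y'$.

By (O3), each object has $O(k)$ pieces.

**Making them curves.** When $j=1$, join an end of each short plate by a perpendicular segment to a long plate. In case (i) use the plate over $s+y+re_1$, and put the segment in both $T$ and $T'$. In case (ii) use the plate over $s+Dhe_1$, and put the segment in $W$.

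For either value of $j$, a short plate at $z$ and its joining segment lie within $D^2a/4$ of $z$. They are thus more than $dDa$ from all other clusters. The joining segment is also more than $dDa$ from $G_z$.

Still for $j=1$, start from one end of each long plate and from each point of $\mathsf X(o,D^4\ell)$. Go radially away from $o$ to the boundary of $o+[-D^5\ell/2,D^5\ell/2]^d$, and then within a facet to a corner. Connect these corners along the grid lines of this cubical tiling. Finally, follow one grid line to the hyperplane $x_1=D^7-2\rho$, and go straight to $q_0-2\rho e_1$.

Put these $O(k)$ segments in $W$. They stay at distance at least $D^2\ell$ from $G$ and at least $2\rho$ from $q_0$. Each object is now a connected union of $O(k)$ segments. Traversing it along a spanning tree of their intersection graph gives a trajectory with $O(k)$ segments.

**Their distances.** Consider any of the four pairs in $\{S,S'\}\times\{T,T'\}$. We have $|g(q_0)|=2\rho$, so $\mathtt d_Q\ge\rho$. The segment ending at $q_0$ has no effect on $G$. Every other point of the objects outside $W$ lies in the region

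$$B\big(s,Dh/(2\sqrt d)\big)\times[-D^3\ell,D^3\ell]^j$$

of an active block. Apply (O1) to $\mathsf X(o,D^4\ell)$ and then to $\mathsf X(s,Dh)$. It shows that $g$ vanishes on $G$, except at landmarks of active blocks with $\|\bar q-s\|_\infty<Dh$. There are $O(bh^p\ell^j/r^d)$ such landmarks, and on them $|g|\le v_W\lesssim h$. Hence $\mu(g^2)\lesssim\rho^2$, and so

$$|(\mu-\nu)(g^2)|\lesssim\varepsilon'\rho^2.\tag{4.2}$$

**Their alternating sum.** We claim that on $Q$,

$$(v_S-v_{S'})(v_T-v_{T'})=Dhr\sum_{(y,z)\in E}u_{y,z},\tag{4.3}$$

where both sides are zero at $q_0$.

By (O1) and (O2), a plate over $s$ can lower $v_S(q)$ only if $q$ is in its block and $\|\bar q-s\|_\infty<Dh/2$. For such $q$, the plates over $\mathsf X(s,Dh)$ are within distance $dDh$, and the rest of $S$ is farther away. So a long plate lowers $v_S(q)$ by exactly $Dh\,\psi((\bar q-s)/(Dh))$.

Likewise, a plate over $s+y$ can lower $v_T(q)$ only if $q$ is in its block and $\|\bar q-s-y\|_\infty<r/2$. These regions are disjoint for different $y$. In each of them, the plates over $\mathsf X(s+y,r)$ are within distance $dr$, and the rest of $T$ is farther away. So a long plate lowers $v_T(q)$ by exactly $r\,\psi((\bar q-s-y)/r)$.

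A short plate at $z$ acts on $G_z$ as the long plate does. It has no effect on other clusters, because they are more than $dDa$ away; in case (ii) this uses $h\le a$. This proves (4.3).

The alternating sum of the four functions $g^2$ is $-2$ times the left side of (4.3). Put $\alpha_{y,z}=\langle\mu-\nu,u_{y,z}\rangle$. By (4.2),

$$\Big|\sum_{(y,z)\in E}\alpha_{y,z}\Big|\lesssim\frac{\varepsilon'\rho^2}{hr}.\tag{4.4}$$

**Summing the errors.** We cover all relevant pairs by $O(\ell^{-d}|Y|/(bm))$ admissible sets $E$, on each of which $\alpha$ has constant sign. Zero counts as positive.

In case (i), split the blocks into groups of at most $\lceil b\rceil$, and $Y$ into groups of at most $\lceil m\rceil$. For each combination, take the positive pairs and the negative pairs separately.

In case (ii), treat each block separately. At most $C_0t$ of its clusters occur in relevant pairs. Sort the $y\in Y$ by the pattern of signs of $\alpha_{y,z}$ on these clusters, and cut each class into groups of at most $\lceil m\rceil$. This gives at most $|Y|/m+2^{C_0t}\le2|Y|/m$ groups. For each group, take $Z$ to be the positive clusters and then the negative ones.

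In both cases (4.4) gives

$$\sum_{y,z}|\alpha_{y,z}|\lesssim\frac{\ell^{-d}|Y|}{bm}\cdot\frac{\varepsilon'\rho^2}{hr}.$$

Integrate over $\|s\|\le3D^2\ell$ and average over $U$. The left side becomes $\asymp|Y|a^{-j}\|\mu-\nu\|_*$, where the measures are restricted to $G$. The right side gains a factor $O(\ell^p)$. Thus

$$bmt\,hr\,\|\mu-\nu\|_*\lesssim\varepsilon'\rho^2.\tag{4.5}$$

Finally, the pair $\{0\},\{q_0\}$ has $D^7/2\le|g|\le D^7$ on $Q$, which forces $\nu(Q)\le16$. Lemma 4.1 applies to $x=6n\nu|_G$ and gives $\|\mu-\nu\|_*\gtrsim r^d(a/r)^{j/2}$. Substitute this in (4.5), square, and use $ta^j=\ell^j$ to obtain (4.1). ∎

### 4.3 The Choice of Scales

**Theorem 4.1.** *The following hold.*

1. *$N(\mathcal P_k)\gtrsim\Phi(k,k)$.*
2. *If $\varepsilon\ge\lambda^{-1/(d+1)}k^{-3/(2d-2)}$, then $N(\mathcal T_k)\gtrsim\Phi(k,k)$.*
3. *If $\varepsilon\le\lambda^{-2(d-1)/3}k^{-(d+1)}$ and $\log(1/\varepsilon)\le\min\{k,\lambda^{2/3}\}$, then*
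$$N(\mathcal P_k)\asymp\big(k^2\lambda^{8/3}\varepsilon^{-2}\log(\lambda/\varepsilon)\big)^{\frac d{d+3}}.$$

*For $d=2$, statements 1 and 3 also hold for $\mathcal T_k$.*

*Proof.* We use the rescaling convention of Section 2. In each case we make the right side of (4.1) equal to $\varepsilon^2\rho^4$. Lemma 4.2 then shows that accuracy $c\varepsilon$ requires size $\gtrsim r^{-d}$. Put

$$\varepsilon_j=\rho^{j/(p+2)}k^{-(j+2)/(2p)}.$$

**Case 1: $\varepsilon\ge\varepsilon_j$.** If $k>(\varepsilon\rho)^{-d}$, first decrease $k$ to that value. Let

$$r^{d+2}=\varepsilon^2\rho^2/k,\qquad R=\rho^{2/(d+2)}\ge r,\qquad m=(h/r)^p.$$

Choose the other parameters from the table, with $a=\ell t^{-1/j}$.

| Range of $k$ | $h$ | $\ell$ | $t$ | $b$ |
|---|---|---|---|---|
| $k<(R/r)^p$ | $k^{1/p}r$ | $(\rho^2/h^{p+2})^{1/j}$ | $1$ | $1$ |
| $(R/r)^p\le k<(R/r)^d$ | $R$ | $R$ | $k/m$ | $1$ |
| $k\ge(R/r)^d$ | $r/\varepsilon$ | $r/\varepsilon$ | $\varepsilon^{-j}$ | $k\varepsilon^d$ |

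In the first row $h\le R\le\ell$, and $\ell\le1$ is equivalent to $\varepsilon\ge\varepsilon_j$. In the second row $1\le t\le(R/r)^j$, so $r\le a\le\ell$. The third range is equivalent to $k\ge\varepsilon^{-d}$, and it includes the case where $k$ was decreased. There $a=r$, $b\ge1$ and $b\ell^d=kr^d\le1$.

Every row has $bmt=k$ and $bh^{p+2}\ell^j=\rho^2$. So (i) holds, and the right side of (4.1) is $k\rho^2r^{d+2}=\varepsilon^2\rho^4$. The resulting bound $r^{-d}$ is the smaller of the last two terms of $\Phi(k,k)$.

Taking $j=1$ proves statement 2. A constant factor lost in its hypothesis by rescaling is recovered by increasing $\varepsilon$ by that factor.

**Case 2: $j=d-1$ and $\varepsilon<\varepsilon_j$.** Here $p=1$. For $t\ge1$ take

$$b=\ell=1,\quad m=k,\quad h=\rho^{2/3},\quad a=t^{-1/(d-1)},\quad r^{d+3}=\frac{\varepsilon^2\rho^{8/3}}{k^2t}.$$

The right side of (4.1) is again $\varepsilon^2\rho^4$, and

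$$\big(h/(kr)\big)^{d+3}=t\,\varepsilon_j^2/\varepsilon^2.\tag{4.6}$$

With $t=1$, (4.6) gives $m\le h/r$, and (i) holds. The bound $r^{-d}$ is the first term of $\Phi(k,k)$. Together with Case 1 this proves statement 1.

Under the hypotheses of statement 3 we have $\varepsilon\lesssim\varepsilon_j^2$ and $\log(\lambda/\varepsilon)\asymp\log(1/\varepsilon)$. Take $t=c\log(1/\varepsilon)$ with $c$ small. We have $t\ge1$ because $\varepsilon$ is small. The hypotheses give $t\le k$ and $a\ge1/t\ge h$. The right side of (4.6) is $\gtrsim1/\varepsilon$, so $h/(kr)\ge2^{C_0t}$. Thus (ii) holds and gives the lower bound in statement 3. The upper bound is Theorem 3.1. ∎

## 5 Conclusion

The number of landmarks needed for the MinDist sketch is now known up to a constant factor for arbitrary objects. For planar trajectories, and for unions of $k$ simplices in any fixed dimension, it is known up to a factor $O(\log^{d/(d+2)}(\lambda/\varepsilon))$. For these classes, stratified sampling is nearly optimal whenever $\varepsilon\ge\lambda^{-(d-1)/3}k^{-(d+1)/2}$, and partial coloring is nearly optimal below that threshold.

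Three questions remain open. The logarithm is necessary in the range of Theorem 4.1(3), but we have not determined it everywhere. For trajectories with $d\ge3$ and $\varepsilon<\lambda^{-1/(d+1)}k^{-3/(2d-2)}$, we have no matching lower bound. Finally, the partial coloring step works with a family of size exponential in $k$, so we do not have a polynomial-time construction that attains the first term of $\Phi$.

## Appendix A: Proof of Lemma 4.1

We use Talagrand's inequality [16] in the following form. If $F$ is convex and $\Lambda$-Lipschitz on $\mathbb R^n$, and $\sigma$ is uniform in $\{\pm1\}^n$, then

$$\Pr\big[|F(\sigma)-\mathbb EF|\ge\tau\Lambda\big]\le Ce^{-c\tau^2}.$$

Scale so that $r=1$; the seminorm is unchanged. Define

$$\phi_y(x)=\sum_{i=0}^d(-1)^i\binom di\psi_y(x-ie_1).$$

This function is bounded, is supported in $B(0,2d)$, and is orthogonal to all polynomials of degree less than $d$. No two summands are nonzero at the same point, so $\int\phi_y^2\asymp1$.

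Define $\tilde u_{y,z}$ and $\|\cdot\|_\circ$ like $u_{y,z}$ and $\|\cdot\|_*$, with $\phi_y$ in place of $\psi_y$. The integral over $s$ is translation invariant, so $\|x\|_\circ\le2^d\|x\|_*$. It therefore suffices to prove the lemma for $\|\cdot\|_\circ$.

**The Lipschitz constant.** Let $\Gamma(x)=\int\phi_y(x+s)\phi_y(s)\,ds$. Then

$$\mathbb E_U\int\langle x,\tilde u_{y,z}\rangle^2ds=\sum_{q,q'\in G_z}x_qx_{q'}\,\mathbb E_U\Gamma(\bar q-\bar q').\tag{A.1}$$

The function $\Gamma$ is bounded, is supported in $B(0,4d)$, and is orthogonal to polynomials of degree less than $d$. For $\beta=\|q-q'\|>0$, the random vector $\bar q-\bar q'$ has density $c\beta^{-p}(1-\|x\|^2/\beta^2)^{(j-2)/2}$ on $\|x\|<\beta$.

When $\beta\ge8d$, subtract from this density its Taylor polynomial of degree $d-1$ at the origin. This gives $|\mathbb E_U\Gamma(\bar q-\bar q')|\lesssim\beta^{-p-d}$. Since $p\ge1$, these values are summable over $\mathbb Z^d$, and (A.1) is $O(\sum_{q\in G_z}x_q^2)$.

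For fixed $y,z,U$, only a set of shifts of volume $O(a^p)$ contributes. There are $\asymp n/a^d$ clusters. The Cauchy–Schwarz inequality now gives

$$\|x\|_\circ\lesssim a^{j/2}\,\|x\|_2/\sqrt n.\tag{A.2}$$

**The mean.** We have $\int\|\tilde u_{y,z}\|_2^2\,ds=|G_z|\int\phi_y^2\asymp a^d$. A volume bound gives $\|\tilde u_{y,z}\|_2^2\lesssim a^j$ for every $s$. Hence

$$a^{-p}\int\|\tilde u_{y,z}\|_2\,ds\gtrsim a^{j/2}.$$

Let $w_q=2+\sigma_q$, with independent random signs $\sigma_q$. For any fixed $x$, symmetry and Khintchine's inequality give

$$\mathbb E|\langle w-x,\tilde u_{y,z}\rangle|\ge\mathbb E|\langle\sigma,\tilde u_{y,z}\rangle|\gtrsim\|\tilde u_{y,z}\|_2.$$

So $\mathbb E\|w-x\|_\circ\ge2c_1a^{j/2}$ for a constant $c_1>0$. By (A.2) and Talagrand's inequality,

$$\Pr\big[\|w-x\|_\circ\le c_1a^{j/2}\big]\le Ce^{-c_2n}.\tag{A.3}$$

**The union bound.** Let $M=\lfloor cn\rfloor$. If $M=0$, only $x=0$ is allowed, and the bound on the mean suffices. Otherwise $n\ge1/c$. The number of nonnegative integer vectors with at most $M$ nonzero entries and sum at most $96n$ is at most

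$$\binom nM\binom{96n+M}{M}\le e^{c_2n/2},$$

provided $c$ is small. By (A.3), some $w$ satisfies $\|w-x\|_\circ>c_1a^{j/2}$ for all these vectors.

For a real vector $x$ as in the lemma, round each entry down. By (A.2) this changes $\|w-x\|_\circ$ by $O(\sqrt c\,a^{j/2})$, which is at most $c_1a^{j/2}/2$ for small $c$. ∎
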